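\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Om{\Omega}
\def\om{\omega}
\def\e{\varepsilon}
\def\g{\gamma}
\def\l{\lambda}
\def\p{\partial}
\def\D{\Delta}
\def\k{\kappa}
\def\z{\zeta}
\def\Si{\Sigma}
\def\iu{\mathrm{i}}
\def\Op{\mathcal{H}}
\def\hf{\mathfrak{h}}
\def\cN{\mathcal{N}}
\def\cJ{\mathcal{J}}
\def\cR{\mathcal{R}}
\def\cD{\mathcal{D}}
\def\sP{\mathsf{P}}
\def\la{\langle}
\def\ra{\rangle}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\allowdisplaybreaks

\title{Eigenvalues generated by a fixed potential well under imaginary perturbations, and a conjecture of Frank, Laptev, Lieb and Seiringer}
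\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the operator
\begin{equation*}
-\D+W+\iu Q\quad\text{on}\quad\R^d,\qquad d\geqslant2,
\end{equation*}
where $W$ is a fixed, sufficiently deep, compactly supported potential well and $Q$ is real, smooth and compactly supported. We prove that any points $\l_1,\ldots,\l_n$ of the left half-plane become eigenvalues for a suitable $Q$, provided only that $\sum|\l_i|$ does not exceed a constant determined by the well. Their number and multiplicities are arbitrary. In every cone about the negative semi-axis the condition is also necessary, up to the value of the constant. In 2006 Frank, Laptev, Lieb and Seiringer proved the inequality $\sum(\RE\l_i)_-^\g\leqslant L_{\g,d}\int(\RE V)_-^{\g+d/2}$ for complex potentials and $\g\geqslant1$, and conjectured it for all exponents allowed in the self-adjoint case. Our result shows that for $d\geqslant2$ it is false for every $\g<1$, with any constant, and identifies the optimal substitute.
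\end{abstract}

\section{Introduction}

\paragraph{Physical context and motivation.} The equation $\p_tu=\D u-(W+\iu Q)u$ describes a diffusing field which is amplified where $W<0$ and whose phase rotates with the local frequency $Q$. The Bloch--Torrey equation and linearized Ginzburg--Landau equations have this form, and the same operator $-\D+W+\iu Q$ governs light in media with gain and loss. Its eigenvalues with negative real part are the unstable modes of the diffusion equation. The term $\iu Q$ gives no contribution to the balance of the $L_2$-norm. One may therefore expect that a given amplifier supports only a limited number of unstable modes, whatever the detuning $Q$ is.

\paragraph{Mathematical context.} For small perturbations, expectations of this kind are justified. Borisov, Zezyulin and Znojil \cite{BZZ} proved that under a small localized non-Hermitian perturbation of a waveguide, an $n$-multiple bottom of the essential spectrum produces at most $n$ eigenvalues and an internal threshold produces at most $2n$. They also collected situations in which the comparison with multiplicity breaks down, such as that of \cite{BZ}. This raises a non-perturbative question: to what extent does the self-adjoint part of an operator limit the eigenvalues that can emerge below its essential spectrum?

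The basic result on this question is due to Frank, Laptev, Lieb and Seiringer \cite{FLLS}. They proved that the Lieb--Thirring inequality of order $\g\geqslant1$ survives for complex potentials if the eigenvalues and the potential are replaced by their real parts. They conjectured that the same is true for $\g<1$. These are the exponents most sensitive to eigenvalues near the threshold, and $\g=0$ would bound the number of unstable modes. Bruneau and Ouhabaz \cite{BO} showed by a matrix example that the abstract argument of \cite{FLLS} does not extend to $\g<1$. B\"ogli and Petpradittha \cite{BP} recently gave abstract counterexamples to a related counting estimate of Birman--Schwinger type and left the case of Schr\"odinger operators open. The difficulty is locality. An abstract skew-symmetric perturbation can couple one unstable state directly to any number of others, while a multiplication operator cannot.

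Complex potentials with many eigenvalues are known from the works of Pavlov \cite{Pa}, B\"ogli \cite{Bo} and B\"ogli and Cuenin \cite{BC}, which concern accumulation at positive energies. Upper bounds involving $|V|$ were obtained, among others, in \cite{FLLS}, \cite{DHK}, \cite{FS}; see \cite{CF} for a survey of open problems.

\paragraph{Model and results.} We fix the real part $W$ of the potential and regard the imaginary part as a free parameter. We show that for $d\geqslant2$ the bound on the \emph{sum} of the eigenvalues found in \cite{FLLS} is essentially the only restriction on the eigenvalues in a cone about the negative semi-axis. Every finite configuration obeying such a bound, with a smaller constant, does occur. In particular, the conjectured inequalities in terms of $\RE V$ fail in the whole range $\g<1$. We also show that one negative eigenvalue of the real part of the operator is enough to produce all these configurations.

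\paragraph{Organization of the paper.} Section~\ref{sec:problem} contains the statements and their discussion, and Section~\ref{sec:examples} gives examples. In Section~\ref{sec:interp} we solve an interpolation problem for sums of simple fractions. In Section~\ref{sec:model} we realize such sums by a system of weakly coupled resonators. The theorems are proved in Section~\ref{sec:proofs}.

\section{Problem and results}\label{sec:problem}

\subsection{Problem}

Throughout the paper $d\geqslant2$, $\C_\pm:=\{z:\,\pm\RE z>0\}$ and $t_-:=\max\{0,-t\}$. A \emph{potential} is a bounded compactly supported function $V:\R^d\to\C$. The operator $\Op_V:=-\D+V$ on $W_2^2(\R^d)$ has the essential spectrum $[0,+\infty)$. Its eigenvalues in $\C_-$ are counted with algebraic multiplicities.

We call $\g$ \emph{admissible} if $\g>0$, or if $\g=0$ and $d\geqslant3$. For such $\g$ and real $W$, the Lieb--Thirring and Cwikel--Lieb--Rozenblum inequalities \cite{FLW} state that
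\begin{equation}\label{LT}
\Tr(\Op_W)_-^\g\leqslant L_{\g,d}\int_{\R^d}W_-^{\g+\frac d2}\,dx,
\end{equation}
where for $\g=0$ the left hand side is the number of negative eigenvalues. According to \cite[Lemma 1]{FLLS}, the eigenvalues of $\Op_V$ satisfy
\begin{equation}\label{Fan}
\sum_{\l_i\in\C_-}|\RE\l_i|\leqslant\Tr(\Op_{\RE V})_-.
\end{equation}
For $\g\geqslant1$ and $\varkappa>0$, the same paper gives the estimates
\begin{align}
\sum_{\l_i\in\C_-}|\RE\l_i|^\g&\leqslant C\int_{\R^d}(\RE V)_-^{\g+\frac d2}\,dx,\label{conj1}
\\
\sum_{|\IM\l_i|\leqslant-\varkappa\RE\l_i}|\l_i|^\g&\leqslant C(\varkappa)\int_{\R^d}(\RE V)_-^{\g+\frac d2}\,dx,\label{conj2}
\end{align}
with $C=L_{\g,d}$; see Theorem~1(1) and Corollary~1(2) there. The conjecture stated after that corollary asserts, in particular, that (\ref{conj1}) and (\ref{conj2}) hold for all admissible $\g$.

Let $\l_1,\ldots,\l_n$ be a finite list of points in $\C_-$, possibly with repetitions. We say that $V$ \emph{realizes} this list if each $\l_i$ is an eigenvalue of $\Op_V$ whose algebraic multiplicity is at least the number of its occurrences in the list.

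\subsection{Main results}

\begin{theorem}\label{th1}
There is a constant $A_d>0$ with the following property. Let $W\leqslant0$ be a real potential such that $W\leqslant-A_dr^{-2}$ on some ball of radius $r$. Let $\l_1,\ldots,\l_n\in\C_-$ be any list with
\begin{equation}\label{sum}
\sum_{i=1}^n|\l_i|\leqslant r^{-2}.
\end{equation}
Then there is a real function $Q\in C_0^\infty(\R^d)$ such that $W+\iu Q$ realizes this list.
\end{theorem}

If barriers may be added to the well, one bound state of the real part suffices.

\begin{theorem}\label{th2}
Under the assumptions of Theorem~\ref{th1}, the list is also realized by a potential $V$ such that $\RE V\geqslant W$ and the operator $\Op_{\RE V}$ has exactly one negative eigenvalue.
\end{theorem}

The last theorem settles the question of (\ref{conj1}), (\ref{conj2}) and gives their correct form.

\begin{theorem}\label{th3}
For every $\g\in[0,1)$, inequalities (\ref{conj1}) and (\ref{conj2}) are false, whatever the constants are. Their left hand sides are unbounded even if $\RE V$ is fixed and only real eigenvalues are counted.

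Let $\g\leqslant1$ be admissible and let $\l_1,\ldots,\l_n\in\C_-$ be any list. Then
\begin{equation}\label{two}
\frac1{L_{\g,d}}\Big(\sum_{i=1}^n|\RE\l_i|\Big)^\g\leqslant\inf_V\int_{\R^d}(\RE V)_-^{\g+\frac d2}\,dx\leqslant C_d\Big(\sum_{i=1}^n|\l_i|\Big)^\g,
\end{equation}
where the infimum is taken over all potentials realizing the list.
\end{theorem}

\subsection{Discussion of the results}

For lists in a cone $|\IM\l|\leqslant-\varkappa\RE\l$, the two bounds in (\ref{two}) differ by a constant factor. Thus, for $\g<1$, the cost of a list is $(\sum|\l_i|)^\g$. For real potentials it is at least a constant times $\sum|\l_i|^\g$, which can be arbitrarily larger.

The range $\frac12\leqslant\g<1$ cannot be reached by potentials of bounded size and uniformly fast decay. Indeed, by \cite[Theorem 16]{FS}, the sum $\sum_{\l_i\in\C_-}|\l_i|^{1/2}$ is bounded in terms of $\|V\|_{L_q}$ for $q$ slightly larger than $\frac d2$. This is the Blaschke condition for the plane cut along $[0,+\infty)$. Condition (\ref{sum}) corresponds to the Blaschke condition for a half-plane. To reach it, we have to fill the right half-plane with singularities that are visible from the well.

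We attach many resonators to one cell with a zero eigenvalue. In the first approximation, the eigenvalues of the system solve the equation
\begin{equation*}
z+\sum_j\frac{r_j}{z_j-z}=0,
\end{equation*}
where $z_j\in\C_+$ are the ground eigenvalues of the resonators. All but a fixed number of the resonators must have $\RE V\geqslant0$. They are then large and remote, so their residues $r_j$ are exponentially small. We show that even smaller residues suffice to put zeros at all prescribed points. The remaining margin absorbs the higher modes of the resonators and their interaction, and the Brouwer theorem then gives the eigenvalues exactly.

Several tools are borrowed. Flat analytic functions were used to produce eigenvalues by Pavlov \cite{Pa}. Representations by sums of simple fractions go back to Wolff \cite{Wo}. Our norm is modelled on the pseudoanalytic extensions of Dyn'kin \cite{Dy}. Prescribing eigenvalues through a degenerate model and a topological stability argument is an idea of Colin de Verdi\`ere \cite{CdV}. The last step uses the standard homogenization of a large oscillating potential; see, for instance, \cite{BG}.

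We make no claim about $d=1$, where there is no room for our construction. Nor do we decide the other part of the conjecture in \cite{FLLS}, with $|V|$ on the right hand side, since we do not control the size of $Q$. The operators we construct may have eigenvalues besides the prescribed ones.

\section{Examples}\label{sec:examples}

In this section $W$ is a fixed well as in Theorem~\ref{th1}, with $r=1$.

\subsection{Number of unstable modes}

Let $N(\e,Q)$ be the number of eigenvalues of $\Op_{W+\iu Q}$ with $\RE\l<-\e$. We prescribe $\lfloor(2\e)^{-1}\rfloor$ points in $(-2\e,-\e)$ and use (\ref{Fan}) for the upper bound. This gives
\begin{equation}\label{count}
\Big\lfloor\frac1{2\e}\Big\rfloor\leqslant\sup_QN(\e,Q)\leqslant\frac{\Tr(\Op_W)_-}{\e}.
\end{equation}

\subsection{Birman--Schwinger counting}

Let $E_1\geqslant E_2\geqslant\ldots$ be the eigenvalues of $(-\D+\e)^{-\frac12}|W|(-\D+\e)^{-\frac12}$. The counting estimate considered in \cite{BP} would read $N\leqslant C(E_1+\ldots+E_N)$ for $N=N(\e,Q)$. By the H\"older and Kato--Seiler--Simon inequalities, it implies $N\leqslant C\sum E_k^{(d+1)/2}\leqslant C\e^{-1/2}$. This contradicts (\ref{count}), so the estimate fails for Schr\"odinger operators with any constant.

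\subsection{Exceptional points}

Taking $\l_1=\ldots=\l_n=-\frac1n$, we see that one well supports an eigenvalue of algebraic multiplicity at least $n$ at distance $\frac1n$ below the threshold. By (\ref{Fan}), the order of this distance cannot be improved.

\section{Interpolation by simple fractions}\label{sec:interp}

By $C$ and $c$ we denote positive constants independent of the prescribed points and of their number.

\subsection{Weight and norm}

For $\xi\in\C_+$ we let
\begin{equation*}
\om(\xi):=|\xi|^{-\frac12}\Big(\frac{|\xi|}{\RE\xi}\Big)^{20},\qquad e_\xi(\z):=\frac{e^{-\om(\xi)}}{\xi-\z}.
\end{equation*}
From the definition and by differentiating $\ln\om$ we find
\begin{equation}\label{om1}
\om(\xi)\geqslant(\RE\xi)^{-\frac12},\qquad\om(\xi+t)\leqslant\Big(1+\frac t{\RE\xi}\Big)^{-\frac12}\om(\xi),\quad t\geqslant0.
\end{equation}
In the disc $|\xi-\xi_0|\leqslant\frac12\RE\xi_0$ we have
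\begin{equation}\label{om2}
\om(\xi)\geqslant c\,\om(\xi_0),\qquad|\nabla^k\om(\xi)|\leqslant C\om(\xi_0)(\RE\xi_0)^{-k},\quad k=0,1,2.
\end{equation}

We fix a list $Z=(\z_1,\ldots,\z_n)$ in $\C_-$ such that
\begin{equation}\label{Z}
\sum_{i=1}^n|\z_i|\leqslant\frac16.
\end{equation}
Let $X$ be the $n$-dimensional space of functions holomorphic near $Z$, modulo those vanishing on $Z$ with the given multiplicities. For $f\in X$ we put
\begin{equation*}
\|f\|_X:=\inf\bigg\{\int_{\C_+}e^{\om}\,d|\sigma|:\quad f(\z)=\int_{\C_+}\frac{d\sigma(\xi)}{\xi-\z}\ \text{ in }X\bigg\},
\end{equation*}
where $\sigma$ ranges over complex measures. This quantity is positive for $f\neq0$, since $Z$ is separated from $\C_+$. The next lemma, together with the Cauchy formula for polynomials, shows that it is finite. So it is a norm, and its unit ball is the closed absolutely convex hull of the functions $e_\xi$.

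\begin{lemma}\label{lm1}
There is an absolute constant $C_1$ such that $\|(\xi-\z)^{-1}\|_X\leqslant C_1|\xi|^{-1}$ for all $\xi\in\C$ with $|\xi|\geqslant3$.
\end{lemma}

\begin{proof}
We use the variable $u=1-1/\z$ and let
\begin{equation*}
\theta:=\tfrac{79}{80},\qquad G:=\big\{u:\ \RE u>\tfrac12-c_0|\IM u|^\theta\big\}.
\end{equation*}
For small $c_0>0$, the closure of $G$ avoids the origin and lies in the sector $|\arg u|\leqslant\frac\pi2+c_0$. We fix $c_0$ so small that $\RE u^\theta\geqslant c_0|u|^\theta$ in this sector. Then $\tau(u):=u+u^\theta$ has a positive real part on $\overline G$.

The points $u_i:=1-1/\z_i$ satisfy $\RE u_i>1$, and so $\tau_i:=\tau(u_i)$ obey $|\tau_i|\geqslant|u_i|\geqslant|\z_i|^{-1}$. The function
\begin{equation*}
\Phi(\z):=e^{-u^\theta}\prod_{i=1}^n\frac{\tau(u)-\tau_i}{\tau(u)+\overline{\tau_i}}
\end{equation*}
vanishes on $Z$, and $|\Phi|\leqslant e^{-c_0|u|^\theta}$ for $u\in\overline G$.

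In the $\z$-plane, $G$ is the exterior of a rectifiable Jordan curve $\Gamma\subset\C_+\cup\{0\}$. On this curve $|\z|\leqslant2$ and
\begin{equation*}
\frac{|\z|}{\RE\z}=\frac{|1-u|}{\RE(1-u)}\leqslant C|\z|^{-\frac1{80}}.
\end{equation*}
Hence $\om\leqslant C|\z|^{-3/4}$ on $\Gamma$, and therefore $e^\om|\Phi|\leqslant C$ on $\Gamma$.

If $|\xi|\geqslant3$, the corresponding $u$ satisfies $|u-1|\leqslant\frac13$ and $|\tau(u)|<3$. By (\ref{Z}),
\begin{equation*}
|\Phi(\xi)|\geqslant e^{-\frac43}\prod_{i=1}^n\frac{1-3|\z_i|}{1+3|\z_i|}\geqslant c.
\end{equation*}
Computing the residues outside $\Gamma$, for $\z$ near $Z$ we get
\begin{equation*}
\frac{1-\Phi(\z)/\Phi(\xi)}{\xi-\z}=\frac1{2\pi\iu}\oint_\Gamma\frac{\Phi(w)}{\Phi(\xi)(\xi-w)}\,\frac{dw}{w-\z}.
\end{equation*}
The left hand side equals $(\xi-\z)^{-1}$ in $X$, and the right hand side gives the stated bound.
\end{proof}

\subsection{Discrete set of poles}

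We let $L:=4C_1+3$. Given a set $\cN\subset\C_+$, we introduce the index set $\cJ:=\cN\times\{1,e^{2\pi\iu/3},e^{-2\pi\iu/3}\}$. Its elements are written as $j=(\xi_j,\epsilon_j)$, and $\om_j:=\om(\xi_j)$.

\begin{lemma}\label{lm2}
There are a countable set $\cN\subset\{\xi\in\C_+:\,|\xi|\leqslant2L\}$ and a constant $C_2$, both independent of $Z$, with the following properties.
\begin{enumerate}
\item[(a)] For $T\geqslant1$, the set $\{\xi\in\cN:\,\om(\xi)\leqslant T\}$ consists of at most $CT^{8/5}$ points and lies on at most $CT^{3/5}$ horizontal lines.
\item[(b)] For each $Z$ there are a finite set $J\subset\cJ$ and continuous positive functions $s_j$, $j\in J$, on the closed unit ball of $X$ such that
\begin{equation*}
\sum_{j\in J}s_j(f)\leqslant C_2,\qquad\Big\|f-\sum_{j\in J}s_j(f)\epsilon_je_{\xi_j}\Big\|_X\leqslant\frac12.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
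For integers $k,l$ we consider the sets
\begin{equation*}
Y_{kl}:=\{\xi:\ |\xi|\leqslant L,\ \ 2^{-k}\leqslant\RE\xi<2^{1-k},\ \ 2^l\leqslant\om(\xi)<2^{l+1}\}.
\end{equation*}
If $Y_{kl}$ is non-empty, then $l\geqslant-C$, $-C\leqslant k\leqslant2l+C$, and $|\xi|\leqslant C2^{-k+l/20}$ on $Y_{kl}$. We put $d_1:=c_12^{-k-l/2}$ and $d_2:=c_12^{-k-l}$, with $c_1$ fixed so that $d_1,d_2\leqslant2^{-k-3}$. For a small $\delta>0$, let $\cN_{kl}$ consist of the points of the lattice $\delta d_2\mathbb Z+\iu\delta d_1\mathbb Z$ within distance $2^{-k-1}$ of $Y_{kl}$. Let $\cN$ be the union of these sets.

On $\cN_{kl}$ the weight $\om$ is comparable with $2^l$. This set lies on at most $C(\delta)2^{11l/20}$ horizontal lines, with at most $C(\delta)2^l$ points on each. Summation over $k$ and $l$ proves (a).

We next show that, for a suitable $\delta$, each $e_{\xi_0}$ is within distance $\frac14$ of a finite sum $\sum_{\xi\in\cN}a_\xi e_\xi$ with $\sum|a_\xi|\leqslant C$. If $|\xi_0|>L$, the empty sum will do by Lemma~\ref{lm1}.

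Let $\xi_0\in Y_{kl}$. We surround $\xi_0$ by a rectangle whose vertical sides are at distance $d_1$ from $\xi_0$ and whose horizontal sides lie on lattice lines at distances between $\delta d_1$ and $2\delta d_1$. We choose $\alpha\in\C$ so that $w\mapsto\RE(\alpha w)$ is the differential of $\om$ at $\xi_0$. The Cauchy formula for the rectangle reads
\begin{equation*}
e_{\xi_0}=\frac1{2\pi\iu}\oint\frac{e^{\om(\xi)-\om(\xi_0)-\alpha(\xi-\xi_0)}}{\xi-\xi_0}\,e_\xi\,d\xi.
\end{equation*}
By (\ref{om2}), the exponential is bounded independently of $\delta$. The vertical sides therefore contribute at most $C\delta$ in norm. On the horizontal sides the total variation of the coefficient is at most $C|\ln\delta|$.

On these sides we replace $\xi$ by the nearest lattice point $\xi'$ on the same line. We have $|\om(\xi)-\om(\xi')|\leqslant C\delta$, and $\om$ varies by at most $C$ in the disc of radius $d_2$ about $\xi$. The Cauchy formula for this disc gives $\|e_\xi-e_{\xi'}\|_X\leqslant C\delta$. The total error is at most $C\delta|\ln\delta|$, and we fix $\delta$ so that it is less than $\frac14$.

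By convexity, each $f$ in the unit ball is within distance $\frac13$ of a finite sum of the same kind. Each $a\in\C$ is a combination of the cube roots of unity with non-negative coefficients whose sum is at most $2|a|$. We choose such approximations at the points of a finite $\frac1{12}$-net of the ball and glue them by a partition of unity. Adding a small positive number to each of the finitely many coefficients involved, we obtain (b).
\end{proof}

We fix the absolute constants $B:=6C_1+4$ and $C_3:=BC_2$.

\section{Model operator}\label{sec:model}

\subsection{Construction}

Let $T_0$ be a large parameter and
\begin{equation*}
\rho:=e^{-\ln^2T_0},\qquad\cD:=\{z:\ |z|<3L\rho\}.
\end{equation*}
We are given a finite set $J\subset\cJ$ and numbers $s_j>0$, $j\in J$, with $\sum s_j\leqslant C_3$. The poles and residues to be realized are
\begin{equation*}
z_j:=\rho\xi_j,\qquad r_j:=\rho^2s_j\epsilon_je^{-\om_j}.
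\end{equation*}
In this section the constants depend only on $d$. The symbol $o(1)$ refers to $T_0\to\infty$ and is uniform in $Z$, $J$, $s$ and $z\in\overline\cD$.

The domain will be a union of convex polytopes $\Om_c$, called \emph{cells}, each carrying a constant potential $v_c$. Adjacent cells share a flat \emph{window} $\Si_e$, which is a whole face of one of them and lies strictly inside a face of the other. By $\mu_{c,k}$ and $\phi_{c,k}$, $k\geqslant1$, we denote the eigenvalues and the real orthonormal eigenfunctions of the Dirichlet Laplacian in $\Om_c$, with $\phi_{c,1}>0$. We let $z_{c,k}:=\mu_{c,k}+v_c$. The function $g_{c,k}$ is the inward normal derivative of $\phi_{c,k}$ on the windows of $\Om_c$, extended by zero to the other windows.

\emph{The central cell} is $\Om_0:=(-2,0)\times(-1,1)^{d-1}$. We abbreviate $\phi:=\phi_{0,1}$ and $g:=g_{0,1}$. To this cell we attach \emph{branches} of two types. A branch $a$ has a \emph{level} $T_a\geqslant T_0$ and meets $\Om_0$ in one window $\Si_a$, its \emph{entrance}. The entrance is a cube $q_a\subset(-\frac12,\frac12)^{d-1}$ placed on the face $x_1=-2$ or $x_1=0$, so $g\geqslant c$ on it. On each face the concentric triples of these cubes are disjoint. Each $j\in J$ has its own cell $\Om_j$, a \emph{resonator}, with a single window $\Si_j$ and the potential $v_j:=z_j-\mu_{j,1}$. We write $g_j:=g_{j,1}$.

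\emph{Active branches.} Each $j\in J$ with $\om_j<T_0$ forms a branch of level $T_0$. It consists of the single resonator
\begin{equation*}
\Om_j:=(-2-T_0^{d+3},-2)\times q_j,
\end{equation*}
where $q_j$ has side $T_0^{-2}$. By Lemma~\ref{lm2}(a) there is room for all these cubes. We define $c_j:=\int_{\Si_j}gg_j$. Separation of variables gives
\begin{equation}\label{act0}
\|g_j\|=\sqrt2\,\pi T_0^{-\frac32(d+3)},\qquad c_j\geqslant cT_0^{1-d}\|g_j\|.
\end{equation}
Here and below, unmarked norms of functions are $L_2$-norms.

\emph{Passive branches.} For $T=T_0,2T_0,4T_0,\ldots$ we split the indices $j\in J$ with $T\leqslant\om_j<2T$ into groups of at most $T^{4/5}$ elements with a common value of $\IM\xi_j$. By Lemma~\ref{lm2}(a), at most $CT^{4/5}$ groups are needed. Each group forms a branch of level $T$. Its entrance lies on the face $x_1=0$ and has side $N^{-1}$, where $N:=T^{5/6}$. There is room for all entrances, since $\sum_TT^{4/5-5/6}=o(1)$.

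For a given group, let $y$ be the common imaginary part, $p_j:=\RE\xi_j$ and $p:=\min p_j$. By (\ref{om1}), $(2T)^{-2}\leqslant p\leqslant p_j\leqslant4p$. We define $\ell$ by $d\pi^2\ell^{-2}=\rho p$. The first cell of the branch is the \emph{horn}
\begin{equation*}
\{(x_1,x'):\ 0<x_1<R,\ \ x'\in(1+x_1)q_a\},\qquad R:=C_0N\ell,
\end{equation*}
with the potential $\rho(400p+\iu y)$. The resonators of the group are cubes of side $\ell$. They are attached in a row to the outside of one lateral face of the horn, in the part $\frac R2<x_1<\frac{3R}4$. This part has length at least $C_0N\ell/4$, and the horn is at least $C_0\ell/2$ wide there. We fix $C_0=C_0(d)$ so large that the windows can be kept at distance at least $\ell$ from each other and from the edges of the face, and that the resonators stay inside the cone $x'\in(1+x_1)(2q_a)$, where $2q_a$ is the concentric double. Then different branches are disjoint. Note that $\RE v_j=\rho(p_j-p)$. Thus the potential has a non-negative real part on all passive branches.

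When a passive branch of level $T$ is considered, $\sP$ stands for various quantities bounded by $e^{C\ln^2T}$. All dimensions of its cells lie between $\sP^{-1}$ and $\sP$, and $\rho^{-1}\leqslant\sP$.

For an index $j$ of such a branch, let $U_j$ solve the equation $(-\D+\rho(400p-p_j))U_j=0$ in the horn, with $U_j=g$ on the entrance and $U_j=0$ on the rest of the boundary. We define $c_j:=\int_{\Si_j}g_j\,\p_{\mathbf n}U_j$, where the normal $\mathbf n$ points into the horn.

\begin{lemma}\label{lm3}
For large $T_0$ we have $c_j\geqslant e^{-T^{6/7}}$ in each passive branch of level $T$.
\end{lemma}

\begin{proof}
The coefficient $\rho(400p-p_j)$ lies between $0$ and $C\ell^{-2}$, and the width $(1+x_1)/N$ of the horn is at most $C\ell$. Hence $U_j>0$, and the Harnack inequality holds with a uniform constant on balls of radius $c(1+x_1)/N$ centred on the axis. By a barrier argument, $U_j\geqslant c$ on the axis at distance $c/N$ from the entrance. A chain of at most $CN\ln R$ balls leads from there to any point at height $\ell/4$ above $\Si_j$. The Hopf lemma in a ball of radius $\ell/4$ then gives $\p_{\mathbf n}U_j\geqslant\ell^{-1}e^{-CN\ln R}$ on $\Si_j$. It remains to note that $g_j\geqslant0$, $\int g_j\geqslant\sP^{-1}$ and $N\ln R\leqslant CT^{5/6}\ln^2T$.
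\end{proof}

\emph{The operator.} On each window we put a $\delta$-interaction of strength $\k_e$, defined by
\begin{equation}\label{kap}
\begin{aligned}
&\k_j^{-2}c_j^2=r_j&&\text{in an active branch},
\\
&\k_a:=e^{T/4},\quad\k_a^{-2}\k_j^{-2}c_j^2=r_j\quad&&\text{in a passive branch}.
\end{aligned}
\end{equation}
We take the roots with $\arg\k_j\in\{0,\pm\frac\pi3\}$. In an active branch $\k_a$ means $\k_j$. By (\ref{act0}) and Lemma~\ref{lm3},
\begin{equation}\label{kap2}
|\k_j|^{-1}\leqslant\rho T_0^C\quad\text{in active branches},\qquad|\k_j|\geqslant e^{T/5}\quad\text{in passive ones}.
\end{equation}
Finally, we put $v_0:=b-\mu_{0,1}$, where
\begin{equation*}
b:=\sum_{j\ \text{active}}\k_j^{-1}\int_{\Si_j}g^2,\qquad|b|\leqslant\rho T_0^C.
\end{equation*}

The union $\Om$ of all cells and windows is a bounded Lipschitz domain. Let $v$ equal $v_c$ on $\Om_c$ and zero outside $\Om$. The model operator $\Op^s$ is associated with the closed sectorial form
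\begin{equation*}
\hf_s[U]:=\int_\Om\big(|\nabla U|^2+v|U|^2\big)\,dx+\sum_e\k_e\int_{\Si_e}|U|^2,\qquad U\in\mathring W_2^1(\Om).
\end{equation*}
It has a compact resolvent. The brackets $\la\cdot,\cdot\ra$ denote the \emph{bilinear} $L_2$-pairing, $f\otimes f$ is the operator $\la\cdot,f\ra f$, and $\Pi:=\phi\otimes\phi$, with $\phi$ extended by zero.

The rest of this section proves the following statement.

\begin{lemma}\label{lm4}
If $T_0=T_0(d)$ is large enough, then $\Op^s+\Pi-z$ is invertible for $z\in\cD\cap\C_-$, and
\begin{equation}\label{GF}
\big\la(\Op^s+\Pi-z)^{-1}\phi,\phi\big\ra=\frac1{1-F_s(z)},
\end{equation}
where $F_s$ is holomorphic in $\cD\cap\C_-$, $|F_s|\leqslant\frac12$ and
\begin{equation}\label{main}
\Big\|\rho^{-1}F_s(\rho\z)-\z-\sum_{j\in J}s_j\epsilon_je_{\xi_j}\Big\|_X\leqslant1.
\end{equation}
\end{lemma}

\subsection{Reduction to the windows}

Let $\Si$ be the union of the windows. For $u\in L_2(\Si)$, let $P_cu$ be the harmonic function in $\Om_c$ equal to $u$ on the windows of this cell and to zero on the rest of its boundary. If $u$ is supported in one face, convexity and the maximum principle show that $|P_cu|$ is dominated by the half-space Poisson integral of $|u|$. Hence, for such $u$,
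\begin{equation}\label{P}
\|P_cu\|^2\leqslant\diam(\Om_c)\|u\|^2.
\end{equation}
The Green formula gives
\begin{equation}\label{Green}
\la u,g_{c,k}\ra=\mu_{c,k}\la P_cu,\phi_{c,k}\ra.
\end{equation}

Let $\Lambda\geqslant0$ be the operator in $L_2(\Si)$ associated with the form $\sum_c\|\nabla P_cu\|^2$ on the traces of $\mathring W_2^1(\Om)$. The restriction of this form to functions supported in $\Si_e$ defines an operator $\Lambda_e\geqslant0$ in $L_2(\Si_e)$. We put $D_e:=\k_e+\Lambda_e$.

\begin{lemma}\label{lm5}
We have $\|D_e^{-1}\|\leqslant|\k_e|^{-1}$. If both cells adjacent to $\Si_e$ have diameter at most $R'$, then
\begin{equation*}
\|\k_eD_e^{-1}f-f\|\leqslant C(1+R')^C|\k_e|^{-\frac16}\|f\|_{C^1},\qquad f\in C^1(\overline{\Si_e}).
\end{equation*}
\end{lemma}

\begin{proof}
Since $\RE\k_e>0$, the spectral theorem gives the first bound. For $f_1$ in the form domain it also gives $\|\k_eD_e^{-1}f_1-f_1\|\leqslant|\k_e|^{-1/2}\|\Lambda_e^{1/2}f_1\|$. Let $\|f\|_{C^1}=1$ and $f_1:=f\min\{1,t^{-1}\dist(\cdot,\p\Si_e)\}$, where $t\leqslant1$. Then $\|f-f_1\|\leqslant C(1+R')^Ct^{1/2}$. Extended by zero to the boundary of either cell, $f_1$ has a Lipschitz constant at most $C/t$. Comparing its harmonic extension with a Lipschitz one, we get $\|\Lambda_e^{1/2}f_1\|\leqslant C(1+R')^Ct^{-1}$. We take $t=|\k_e|^{-1/3}$.
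\end{proof}

We next regularize the poles of the cells. To a branch and to all its cells we assign the radius
\begin{equation*}
h:=\rho T_0^{-4}\quad\text{if the branch is active},\qquad h:=e^{-T^{7/8}}\quad\text{if it is passive}.
\end{equation*}
Let $\chi_h(w):=1/w$ for $|w|\geqslant h$ and $\chi_h(w):=\overline w/h^2$ for $|w|<h$. For $z\in\overline\cD$ we define
\begin{align*}
K_c(z)&:=\sum_{k\geqslant1}\Big(\frac1{\mu_{c,k}}-\chi_h(z_{c,k}-z)\Big)g_{c,k}\otimes g_{c,k},\qquad c\neq0,
\\
K_0(z)&:=\frac{g\otimes g}{\mu_{0,1}}+\sum_{k\geqslant2}\Big(\frac1{\mu_{0,k}}-\frac1{z_{0,k}-z}\Big)g_{0,k}\otimes g_{0,k},
\\
M(z)&:=\k+\Lambda+\sum_cK_c(z),
\end{align*}
where $\k$ is the multiplication by $\k_e$ on $\Si_e$. By (\ref{om1}), (\ref{om2}), the discs $|z-z_{c,k}|<h$, $c\neq0$, lie in $\C_+$, and $\om(z/\rho)$ varies by at most $C$ in each of them. In particular, the regularization changes nothing in $\C_-$.

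With $w=z-v_c$ we have $\mu^2\big(\frac1\mu-\frac1{\mu-w}\big)=-w-\frac{w^2}{\mu-w}$. This identity, (\ref{P}), (\ref{Green}) and the Bessel inequality give
\begin{equation}\label{K}
\begin{aligned}
&\|K_0\|\leqslant C,\qquad\|K_c\|\leqslant\sP h^{-1}\quad\text{for passive cells},
\\
&\|K_j+\chi_h(z_j-z)g_j\otimes g_j\|\leqslant T_0^C\quad\text{for active cells}.
\end{aligned}
\end{equation}
In the last bound we used that the spectral gap of an active cell is at least $T_0^{-C}$, which is much larger than $\rho$.

Blocks of $M$ between different windows of one cell are outward normal derivatives of solutions with zero Dirichlet data near the window where the derivative is taken. They are controlled by local elliptic estimates at a flat boundary. We need two instances. First, in a horn the off-diagonal blocks of $\Lambda$ are bounded by $\sP$; the blocks acting into the entrance are the transposes of those acting from it.

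Second, let $\Si_a$ and $\Si_{a'}$ be different entrances and $w\in L_2(\Si_{a'})$. Then $M_{aa'}w$ is the outward normal derivative on $\Si_a$ of
\begin{equation*}
U=\sum_{k\geqslant2}\frac{\la w,g_{0,k}\ra}{z_{0,k}-z}\phi_{0,k}.
\end{equation*}
This function has the boundary values $w$, solves $(-\D+v_0-z)U=-\la w,g\ra\phi$ and satisfies $\|U\|\leqslant C\|w\|$. The distance between the two entrances is at least $T_{a'}^{-2}$. Hence, uniformly in $a$,
\begin{equation}\label{cross}
\|M_{aa'}(z)w\|_{C^1(\overline{\Si_a})}\leqslant T_{a'}^C\|w\|.
\end{equation}
These are the only blocks connecting different branches.

\subsection{Estimates for one branch}

Let $M_a(z)$ be the block of $M(z)$ formed by all windows of the branch $a$. Functions on the entrance are extended by zero to the other windows, and $u_e$ denotes the restriction of $u$ to $\Si_e$.

\begin{lemma}\label{lm6}
For large $T_0$ and $z\in\overline\cD$, the operator $M_a(z)$ is invertible. For $f\in L_2(\Si_a)$ the function $u:=M_a(z)^{-1}f$ satisfies
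\begin{equation}\label{b0}
\|u\|\leqslant2|\k_a|^{-1}\|f\|.
\end{equation}
Suppose also that $\|f-g\|_{C^1(\overline{\Si_a})}\leqslant\rho^{1/2}$, and let $j$ be an index of the branch. Then
\begin{equation}\label{b1}
\la u,g_j\ra^2=r_j(1+o(1))\qquad\text{if}\quad|z-z_j|<h.
\end{equation}
Moreover, for all $z\in\overline\cD$,
\begin{equation}\label{b2}
\la u,g\ra=\k_j^{-1}\int_{\Si_j}g^2+r_j\chi_h(z_j-z)(1+o(1))+O(\rho^{\frac98})
\end{equation}
in an active branch, and
\begin{equation}\label{b3}
\|u_j\|^2\leqslant e^{-\om_j+3T^{7/8}}
\end{equation}
in a passive one.
\end{lemma}

\begin{proof}
We write $M_a=D+E$, where $D$ is the direct sum of the operators $D_e$ of the branch.

\emph{Active branch.} Here $E=E'-\chi\,g_j\otimes g_j$ with $\chi:=\chi_h(z_j-z)$ and $\|E'\|\leqslant T_0^C$. By (\ref{act0}) and (\ref{kap}),
\begin{equation}\label{shift}
\frac{\|g_j\|^2}{h|\k_j|}=\frac{\|g_j\|^2|r_j|^{1/2}}{hc_j}\leqslant CT_0^{d+3}\|g_j\|=o(1).
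\end{equation}
Together with (\ref{kap2}), this gives $\|D^{-1}E\|=o(1)$ and hence (\ref{b0}).

By Lemma~\ref{lm5} and (\ref{kap2}), $\k_j(D+E')^{-1}w=w+O(\rho^{1/7})$ in $L_2$ for $w=f$ and for $w=g_j$. We pair the identity
\begin{equation*}
u=(D+E')^{-1}\big(f+\chi\la u,g_j\ra g_j\big)
\end{equation*}
with $g_j$. Using (\ref{shift}) and $c_j\geqslant T_0^{-C}$, we obtain $\la u,g_j\ra=\k_j^{-1}c_j(1+o(1))$, which implies (\ref{b1}). Pairing the same identity with $g$ gives (\ref{b2}).

\emph{Passive branch.} Here $\|E\|\leqslant\sP h^{-1}$ and $\|D^{-1}\|\leqslant e^{-T/5}$. So $u=(I+D^{-1}E)^{-1}D^{-1}f$, which gives (\ref{b0}). The equations for the components are
\begin{equation}\label{comp}
u_a=D_a^{-1}\big(f-(Eu)_a\big),\qquad u_j=-D_j^{-1}(Eu)_j.
\end{equation}
The second one gives $\|\k_a\k_ju_j\|\leqslant\sP h^{-1}$. By (\ref{kap}) and Lemma~\ref{lm3}, this implies (\ref{b3}). The same bound, the first equation and Lemma~\ref{lm5} give $\|\k_au-f\|\leqslant e^{-T/25}$. Therefore
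\begin{equation*}
\k_a(Eu)_j=E_{ja}(z)f+O(e^{-T/26}).
\end{equation*}

Let $|z-z_j|<h$. The block $E_{ja}$ comes from the horn $\Om_c$ alone, and $|z_{c,k}-z|\geqslant\mu_{c,k}+\rho p$ for all $k$. Hence it is not affected by the regularization, and $\|E_{ja}(z)-E_{ja}(z_j)\|\leqslant\sP h$.

The operator $S:=-E_{ja}(z_j)$ maps Dirichlet data on the entrance to the inward normal derivative on $\Si_j$, for the equation defining $U_j$. This equation has a positive real coefficient, so $S$ preserves positivity. Also $\la Sg,g_j\ra=c_j$, and $\|Sf\|_{C^1}\leqslant\sP$ by local elliptic estimates. Now (\ref{comp}) and Lemma~\ref{lm5} yield
\begin{equation*}
\k_a\k_ju_j=Sf+O(\sP h).
\end{equation*}
Since $|f-g|\leqslant C\rho^{1/2}g$ pointwise, positivity gives $\la Sf,g_j\ra=c_j(1+O(\rho^{1/2}))$. By Lemma~\ref{lm3}, $\sP h=o(1)c_j$. Thus $\k_a\k_j\la u,g_j\ra=c_j(1+o(1))$, and (\ref{b1}) follows from (\ref{kap}).
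\end{proof}

\subsection{Proof of Lemma~\ref{lm4}}

\emph{Step 1: the equation on the windows.} The equation $M(z)u=g$ means that on each branch $u=M_a^{-1}f_a$, where
\begin{equation*}
f_a=g-\sum_{a'\neq a}M_{aa'}\big(M_{a'}^{-1}f_{a'}\big)\big|_{\Si_{a'}}\qquad\text{on}\quad\Si_a.
\end{equation*}
There are at most $T^2$ branches of level $T$. By (\ref{kap}) and (\ref{kap2}), we have $\sum_aT_a^C|\k_a|^{-1}\leqslant\rho^{2/3}$ for large $T_0$. In view of (\ref{cross}) and (\ref{b0}), the system is solved by a Neumann series in the norm $\max_a\|f_a\|_{C^1}$, and $\|f_a-g\|_{C^1}\leqslant\rho^{1/2}$. The same argument gives unique solvability for any right hand side. Thus $M(z)$ is invertible, and Lemma~\ref{lm6} applies to $u(z):=M(z)^{-1}g$ on each branch. We define
\begin{equation*}
F_s(z):=z-b+\la u(z),g\ra,\qquad z\in\overline\cD.
\end{equation*}
This function is Lipschitz, it is holomorphic in $\cD\cap\C_-$, and $F_s=o(1)$.

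\emph{Step 2: identity (\ref{GF}).} Let $z\in\cD\cap\C_-$ and $(\Op^s+\Pi-z)U=t\phi$. Let $w$ be the trace of $U$ on $\Si$, and $U_{c,k}:=\la U,\phi_{c,k}\ra$. Testing the equation with $\phi_{c,k}$, we get
\begin{gather*}
(z_{c,k}-z)U_{c,k}=\la w,g_{c,k}\ra\quad\text{for}\quad(c,k)\neq(0,1),
\\
(b+1-z)U_{0,1}=\la w,g\ra+t.
\end{gather*}
We then test it with functions harmonic in each cell and use these relations and (\ref{Green}). The result is $M(z)w=U_{0,1}g$. Hence $w=U_{0,1}u(z)$ and $(1-F_s(z))U_{0,1}=t$. For $t=0$ we obtain $U=0$, which proves the invertibility. For $t=1$ we obtain (\ref{GF}).

\emph{Step 3: estimate (\ref{main}).} We put
\begin{equation*}
\cR(z):=F_s(z)-z-\sum_{j\in J}r_j\chi_h(z_j-z),
\end{equation*}
where in each term $h$ is the radius of the corresponding branch. The function to be estimated in (\ref{main}) is $\rho^{-1}\cR(\rho\z)$. The derivative $\overline\p\cR$ is supported in $\C_+$. The Cauchy--Pompeiu formula in $\cD$ and Lemma~\ref{lm1} give
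\begin{equation}\label{CP}
\|\rho^{-1}\cR(\rho\z)\|_X\leqslant\frac{C_1}\rho\max_{\p\cD}|\cR|+\frac1{\pi\rho^2}\int_{\cD\cap\C_+}e^{\om(z/\rho)}|\overline\p\cR(z)|\,dA(z).
\end{equation}

On $\p\cD$ we have $|z-z_j|\geqslant\rho$. By (\ref{b2}) and the definition of $b$, the active branches contribute to $\cR$ at most $o(1)\rho^{-1}\sum|r_j|+CT_0^2\rho^{9/8}$. By (\ref{b0}), the passive ones contribute at most $C\sum_TT^2e^{-T/4}$. So the first term in (\ref{CP}) is $o(1)$.

The operator $M(z)$ is symmetric with respect to the bilinear pairing, and $\overline\p\chi_h(z_*-z)=-h^{-2}\mathbf 1_{|z-z_*|<h}$. Hence
\begin{equation*}
\overline\p F_s=-\big\la(\overline\p M)u,u\big\ra=-\sum_{c\neq0}\sum_kh^{-2}\mathbf 1_{|z-z_{c,k}|<h}\la u(z),g_{c,k}\ra^2.
\end{equation*}
The higher eigenvalues of active cells are far from $\cD$. Three kinds of terms remain.

The ground eigenvalue of the resonator $\Om_j$ is combined with the subtracted term $r_j\chi_h(z_j-z)$. By (\ref{b1}), these terms contribute to the second term in (\ref{CP}) at most
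\begin{equation*}
o(1)\rho^{-2}\sum_{j\in J}e^{\om_j}|r_j|\leqslant o(1)C_3.
\end{equation*}

The higher eigenvalues of a passive resonator satisfy $z_{j,k}-z_j\geqslant3\rho p/d\geqslant3\rho p_j/(4d)$. By (\ref{om1}), $\om(z/\rho)\leqslant(1-c)\om_j$ in the corresponding discs. By (\ref{Green}), the Bessel inequality and (\ref{b3}), the sum of these terms multiplied by $e^{\om(z/\rho)}$ is at most
\begin{equation*}
\sP h^{-2}\|u_j\|^2e^{(1-c)\om_j}\leqslant e^{-cT/2}.
\end{equation*}

The eigenvalues of a horn lie on the half-line $\rho(400p+\iu y)+(0,+\infty)$. By (\ref{om1}), $\om(z/\rho)\leqslant T/9$ in the corresponding discs. By (\ref{b0}), the weighted sum of these terms is at most $\sP h^{-2}e^{-T/2+T/9}$.

There are at most $T^2$ cells of level $T$. The terms of the last two kinds therefore contribute at most $C\sum_TT^2e^{-cT}=o(1)$. Thus (\ref{CP}) is $o(1)$, and the proof is complete. \qed

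\section{Emerging eigenvalues}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th1}}

We fix a large $T_0$ as in Lemma~\ref{lm4} and put $A_d:=6T_0^5/\rho$. The statement is invariant under translations and under the scaling $V\mapsto t^2V(t\,\cdot)$. So we may assume that the ball is centred at the origin and $r^2=6/\rho$. For large $T_0$ this ball contains the central cell and all active cells, and $\RE v\geqslant-T_0^5$ on them. Hence $\RE v\geqslant W$ on $\R^d$. The points $\z_i:=\l_i/\rho$ satisfy (\ref{Z}).

\emph{Step 1: a fixed point.} We take $J$ and $s_j$ from Lemma~\ref{lm2}(b). For $\|f\|_X\leqslant B$ we put $s(f):=(Bs_j(f/B))_{j\in J}$. These parameters are positive, their sum is at most $C_3$, and they fill a compact set $\mathcal S$. Lemma~\ref{lm1} gives $\|\z\|_X\leqslant3C_1$. By (\ref{main}),
\begin{equation}\label{Br}
\big\|f-\rho^{-1}F_{s(f)}(\rho\,\cdot)\big\|_X\leqslant\frac B2+3C_1+1=B-1.
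\end{equation}

Let $\mathcal K\subset\cD\cap\C_-$ be a compact neighbourhood of the points $\l_i$. Suppose that $V_s$, $s\in\mathcal S$, is a family of potentials, continuous in $L_\infty$, such that $\Op_{V_s}+\Pi-z$ is invertible on $\mathcal S\times\mathcal K$. Suppose also that
\begin{equation*}
G_s(z):=\big\la(\Op_{V_s}+\Pi-z)^{-1}\phi,\phi\big\ra
\end{equation*}
is sufficiently close to the function (\ref{GF}), uniformly on $\mathcal S\times\mathcal K$. Then (\ref{Br}) holds with $1-1/G_s$ in place of $F_s$ and with $B$ in place of $B-1$. The Brouwer theorem gives a parameter $s$ for which $1-G_s$ vanishes at $\l_1,\ldots,\l_n$, with multiplicities. The function $1-G_s$ is the perturbation determinant of $\Op_{V_s}$ with respect to $\Op_{V_s}+\Pi$. The orders of its zeros are the algebraic multiplicities of the eigenvalues of $\Op_{V_s}$ \cite[Ch.~IV, \S6]{Ka}. Hence $V_s$ realizes the list.

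It remains to find such a family of the form $W+\iu Q_s$.

\emph{Step 2: three approximations.} We make the following approximations one after another, choosing $m$ large each time.

(i) Let $\Si_e^m$ be the slab of thickness $1/m$ over $\Si_e$, taken on the side of the central cell. We replace the model operator by the operator with the potential
\begin{equation*}
V_{s,m}:=v+m\mathbf 1_{\{|x|<m\}\setminus\Om}+m\sum_e\k_e\mathbf 1_{\Si_e^m}.
\end{equation*}
Its real part is at least $W$.

(ii) We write the potential from (i) as $W+a_s^2+\iu q_s$, with $a_s\geqslant0$ and $q_s$ real, and mollify $a_s$ and $q_s$ on the scale $1/m$. We keep the same notation for the resulting functions in $C_0^\infty(\R^d)$.

(iii) We replace the potential from (ii) by
\begin{equation*}
V_{s,m}:=W+\iu\big(q_s+\sqrt2\,m\,a_s\cos mx_1\big).
\end{equation*}

We claim that at each stage the operators are invertible on $\mathcal S\times\mathcal K$ for large $m$, and that the functions $G_s$ converge uniformly to those of the previous stage. Let $(s_m,z_m)\to(s,z)$ and let $V_m$ be the corresponding potentials. Suppose that, along a subsequence,
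\begin{equation*}
(\Op_{V_m}+\Pi-z_m)U_m=t_m\phi,\qquad\|U_m\|+|t_m|=1.
\end{equation*}
The real part of the energy identity gives
\begin{equation}\label{en}
\begin{aligned}
\|\nabla U_m\|^2&+\int(\RE V_m-W)|U_m|^2+|\RE z_m|\,\|U_m\|^2
\\
&\leqslant\int|W||U_m|^2+|t_m\la U_m,\phi\ra|.
\end{aligned}
\end{equation}
Passing to a further subsequence, we may assume that $t_m\to t$ and that $U_m\to U$ weakly in $W_2^1(\R^d)$ and strongly in $L_{2,loc}(\R^d)$.

The function $U$ solves the equation of the previous stage with the right hand side $t\phi$. In case (i), inequality (\ref{en}) shows that $U$ vanishes outside $\Om$, so $U\in\mathring W_2^1(\Om)$. We test the equation with $\varphi\in C_0^\infty(\Om)$ and use that the averages over the slabs converge to the traces. In case (ii), the potentials are uniformly bounded and converge in $L_2$. In case (iii), for $\varphi\in C_0^\infty(\R^d)$ we use the test functions
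\begin{equation*}
\varphi_m:=\big(1-\iu\sqrt2\,m^{-1}a_{s_m}\cos mx_1\big)\varphi.
\end{equation*}
The terms of order $m$ in $(-\D+V_m)\varphi_m$ cancel. Since $2\cos^2mx_1\rightharpoonup1$, the remaining terms converge weakly in $L_2$ to $(-\D+W+a_s^2+\iu q_s)\varphi$, and we can pass to the limit.

If $t=0$, then $U=0$ by the invertibility at the previous stage. Then (\ref{en}) gives $\|U_m\|\to0$, which contradicts the normalization. Thus $t\neq0$. It follows that $\Op_{V_{s,m}}+\Pi-z$ is injective on $\mathcal S\times\mathcal K$ for large $m$. Being Fredholm of index zero, it is invertible. Moreover, $\la U_m,\phi\ra/t_m\to\la U,\phi\ra/t$, which proves the uniform convergence.

The potentials in (iii) have the required form. The proof is complete. \qed

\subsection{Proof of Theorem~\ref{th2}}

We stop the above construction after approximation (i). For each large $m$, Step~1 gives $s\in\mathcal S$ such that $V_{s,m}$ realizes the list. By (\ref{Fan}), the operator $\Op_{\RE V_{s,m}}$ has a negative eigenvalue. It suffices to show that, for large $m$, its form is non-negative on the orthogonal complement of $\phi$.

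We first consider the model form. Let $U\in\mathring W_2^1(\Om)$, $U\neq0$, $U\perp\phi$. Let $w$ be its trace and $\beta_{c,k}:=\la w,g_{c,k}\ra$. The contribution of the cell $\Om_c$ to $\RE\hf_s[U]$ is
\begin{equation*}
\|\nabla P_cw\|^2+\sum_k\Big(\mu_{c,k}\Big|U_{c,k}-\frac{\beta_{c,k}}{\mu_{c,k}}\Big|^2+\RE v_c\,|U_{c,k}|^2\Big).
\end{equation*}
The term with $(c,k)=(0,1)$ is non-negative, because $U_{0,1}=0$. Each of the other terms is at least $(\mu_{c,k}^{-1}-(\RE z_{c,k})^{-1})|\beta_{c,k}|^2$. As in (\ref{K}) and (\ref{shift}), the central cell contributes at least $-C\|w\|^2$, and an active cell contributes at least $-o(1)|\k_j|\|w_j\|^2$. The passive cells give non-negative contributions. Since $\RE\k_e\geqslant\frac12|\k_e|$, we get $\RE\hf_s[U]>0$ if $w\neq0$, provided $T_0$ was chosen large enough. If $w=0$, the same inequality holds because $\RE z_{c,k}>0$ for $(c,k)\neq(0,1)$.

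Now suppose that for arbitrarily large $m$ there are $s_m\in\mathcal S$ and $U_m\perp\phi$ on which the form of $\Op_{\RE V_{s_m,m}}$ is negative. We normalize $\int|W||U_m|^2=1$. Then
\begin{equation*}
\|\nabla U_m\|^2+\int(\RE V_{s_m,m}-W)|U_m|^2\leqslant1.
\end{equation*}
Along a subsequence, $s_m\to s$ and $U_m\to U$ weakly in $W_{2,loc}^1(\R^d)$. The limit satisfies $U\in\mathring W_2^1(\Om)$, $U\perp\phi$, $\int|W||U|^2=1$ and $\RE\hf_s[U]\leqslant0$. This contradiction completes the proof. \qed

\subsection{Proof of Theorem~\ref{th3}}

We fix $W$ as in Theorem~\ref{th1} with $r=1$ and prescribe $n$ distinct points in $[-\frac1n,-\frac1{2n}]$. Their contribution to the left hand sides of (\ref{conj1}) and (\ref{conj2}) is at least $2^{-\g}n^{1-\g}$. This tends to infinity for $\g<1$, while the right hand sides do not depend on $n$.

For the upper bound in (\ref{two}) we take $r^{-2}=\sum|\l_i|$ and $W=-A_dr^{-2}\mathbf 1_{\{|x|<r\}}$. Then $\int W_-^{\g+d/2}\,dx\leqslant C_dr^{-2\g}$, and Theorem~\ref{th1} applies. For the lower bound we use (\ref{Fan}), the inequality $(\sum t_k)^\g\leqslant\sum t_k^\g$ for positive $t_k$, and (\ref{LT}):
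\begin{equation*}
\Big(\sum_{i=1}^n|\RE\l_i|\Big)^\g\leqslant\Tr(\Op_{\RE V})_-^\g\leqslant L_{\g,d}\int_{\R^d}(\RE V)_-^{\g+\frac d2}\,dx.
\end{equation*}
The proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{Bo} S.~B\"ogli, Schr\"odinger operator with non-zero accumulation points of complex eigenvalues, \emph{Comm. Math. Phys.} \textbf{352} (2017), 629--639.

\bibitem{BC} S.~B\"ogli, J.-C.~Cuenin, Counterexample to the Laptev--Safronov conjecture, \emph{Comm. Math. Phys.} \textbf{398} (2023), 1349--1370.

\bibitem{BP} S.~B\"ogli, S.~Petpradittha, On the discrete spectrum of non-selfadjoint operators: a counterexample, arXiv:2602.02359 (2026).

\bibitem{BG} D.~I.~Borisov, R.~R.~Gadyl'shin, The spectrum of the Schr\"odinger operator with a rapidly oscillating compactly supported potential, \emph{Theoret. Math. Phys.} \textbf{147} (2006), 496--500.

\bibitem{BZ} D.~I.~Borisov, D.~A.~Zezyulin, Sequences of closely spaced resonances and eigenvalues for bipartite complex potentials, \emph{Appl. Math. Lett.} \textbf{100} (2020), 106049.

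\bibitem{BZZ} D.~I.~Borisov, D.~A.~Zezyulin, M.~Znojil, Bifurcations of thresholds in essential spectra of elliptic operators under localized non-Hermitian perturbations, \emph{Stud. Appl. Math.} \textbf{146} (2021), 834--880.

\bibitem{BO} V.~Bruneau, E.~M.~Ouhabaz, Lieb--Thirring estimates for non-self-adjoint Schr\"odinger operators, \emph{J. Math. Phys.} \textbf{49} (2008), 093504.

\bibitem{CdV} Y.~Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{20} (1987), 599--615.

\bibitem{CF} J.-C.~Cuenin, R.~L.~Frank, Open problem: Violation of locality for Schr\"odinger operators with complex potentials, arXiv:2409.11285 (2024).

\bibitem{DHK} M.~Demuth, M.~Hansmann, G.~Katriel, On the discrete spectrum of non-selfadjoint operators, \emph{J. Funct. Anal.} \textbf{257} (2009), 2742--2759.

\bibitem{Dy} E.~M.~Dyn'kin, The pseudoanalytic extension, \emph{J. Anal. Math.} \textbf{60} (1993), 45--70.

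\bibitem{FLLS} R.~L.~Frank, A.~Laptev, E.~H.~Lieb, R.~Seiringer, Lieb--Thirring inequalities for Schr\"odinger operators with complex-valued potentials, \emph{Lett. Math. Phys.} \textbf{77} (2006), 309--316.

\bibitem{FLW} R.~L.~Frank, A.~Laptev, T.~Weidl, \emph{Schr\"odinger Operators: Eigenvalues and Lieb--Thirring Inequalities}, Cambridge University Press, 2023.

\bibitem{FS} R.~L.~Frank, J.~Sabin, Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates, \emph{Amer. J. Math.} \textbf{139} (2017), 1649--1691.

\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, Berlin, 1976.

\bibitem{Pa} B.~S.~Pavlov, On a non-selfadjoint Schr\"odinger operator. II, \emph{Problems of Mathematical Physics}, No.~2, Leningrad Univ., 1967, 133--157 (in Russian).

\bibitem{Wo} J.~Wolff, Sur les s\'eries $\sum A_k/(z-\alpha_k)$, \emph{C. R. Acad. Sci. Paris} \textbf{173} (1921), 1327--1328.

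\end{thebibliography}

\end{document}
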